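\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,float}
\usepackage[hidelinks]{hyperref}
\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}
\setlist{topsep=4pt,itemsep=2pt,parsep=0pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\capf}{\operatorname{cap}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Centers That Outlive Their Points:\\
Deterministic Dynamic $k$-Center in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
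\maketitle

\begin{abstract}
We show how to keep a $(2+\eps)$-approximate $k$-center clustering of a
changing point set in $\R^d$ without using randomness. With at most $n$
active points and spread at most $\Delta$, every insertion or deletion
takes worst-case time $(k/\eps)^{O(1/\eps)}\,d\log^5n\log(2\Delta)$.
For update time polynomial in $k$, $d$, and $\log(n\Delta)$, the factor
$2+\eps$ was known only against an oblivious adversary. Against an
adaptive adversary the best factor was $4+\eps$, with randomization and
amortization (Banihashem et al., NeurIPS~2025). If the centers must be
active points, our method gives factor $1+\sqrt2+\eps$.

The use of geometry cannot be avoided. In a general metric space, an
algorithm that sees only distances between input points needs
$\Omega(\sqrt n)$ amortized time to stay below four times the
unrestricted optimum against an adaptive adversary. This holds for $k=2$,
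even with randomization and even if deleted points may serve as centers.

The proof extends the variance certificate of Hajiaghayi and Monemizadeh
from one query point to $k$ of them. We find a center and a second moment
that describe every large part of a core, however the core is divided. Some
optimal ball must then stay near that center until half of the core has
been deleted.
\end{abstract}

\section{Introduction}

A large collection of feature vectors is often summarized by a few
prototypes, chosen so that every vector resembles one of them. The
$k$-center problem is the worst-case form of this task. In many uses the
collection changes, and the changes react to the summary. A system may,
for instance, send the items nearest to its prototypes for review and then
remove them. We want to keep the summary accurate without reading the
whole collection after each change.

For a finite set $P\subset\R^d$, let $\OPT(P)$ be the least $r$ such that
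$k$ balls of radius $r$, centered anywhere in $\R^d$, cover $P$. A
factor-$c$ solution is a set of at most $k$ centers such that each point
of $P$ is within distance $c\cdot\OPT(P)$ of one of them. The greedy
algorithms of Gonzalez~\cite{gonzalez} and of Hochbaum and
Shmoys~\cite{hs} have factor two. A factor of $1.82$ is NP-hard already in
the plane~\cite{fg}, and we know of no polynomial-time algorithm with a
constant factor below two when $k$ is part of the input. Two is therefore
the natural target for a fully dynamic algorithm. Both $k$ and $d$ may be
large, and we ask for polynomial dependence on each.

\paragraph{Why deleting a center is expensive.}
Given a guess $r\ge\OPT(P)$, the greedy algorithm picks an uncovered
point and covers everything within distance $2r$ of it. The point lies in
an optimal ball, so each step disposes of one such ball. This
justification disappears when the point is deleted, and replacing the
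point may uncover most of the data. Random centers help against an
\emph{oblivious} adversary, whose updates are fixed beforehand and rarely
hit a center. An \emph{adaptive} adversary reads each answer and can
delete the centers at once.

\paragraph{Previous dynamic bounds.}
Against an oblivious adversary, Chan, Guerquin, and Sozio~\cite{cgs}
obtain factor $2+\eps$ in every metric space with $\widetilde O(k^2)$
amortized distance evaluations per update. Bateni et al.~\cite{bateni}
reduce this to $\widetilde O(k)$. They also give a deterministic algorithm
with a superconstant factor, and show that in general metrics a
deterministic algorithm cannot combine an absolute constant factor with
update time $\poly(k,\log n)$. Goranci et al.~\cite{goranci} reach
$2+\eps$ deterministically, in time exponential in the dimension.

Randomized algorithms can withstand an adaptive adversary by choosing
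centers that have many points nearby. Biabani et al.~\cite{biabani}
obtain factor $4+\eps$, and Banihashem et al.~\cite{dynamic} improve the
amortized update time in $\R^d$ to $k^{2.5}d\poly(1/\eps,\log n)$ at the
same factor. Adaptivity has thus doubled the approximation factor, which
raises the following question.
\begin{center}
\fbox{\begin{minipage}{.91\linewidth}
Is factor $2+\eps$ attainable for Euclidean $k$-center under adaptive
insertions and deletions, with update time polynomial in $k$ and $d$ and
polylogarithmic in the other parameters?
\end{minipage}}
\end{center}
We show that it is, for every fixed $\eps>0$, and that neither randomness
nor amortization is needed.

\subsection{Main results}

Let $n\ge2$ bound the number of active points. As in~\cite{cgs,bateni},
the distances between active points lie in a known range, which we scale
to $[1,\Delta]$. Time is measured in the real RAM of
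Section~\ref{sec:model}, and all constants in $O(\cdot)$ are absolute.
Our algorithms are deterministic, so their guarantees hold even if the
adversary inspects the entire memory.\begin{theorem}[Fully dynamic $k$-center at factor $2+\eps$]
\label{thm:main}
For every $0<\eps\le1/10$, a deterministic algorithm reports a
factor-$(2+\eps)$ solution after each insertion or deletion, in
worst-case time
\[
 (k/\eps)^{O(1/\eps)}\cdot d\,\log^5n\,\log(2\Delta).
\]
Its space is $O(n)$ times this bound.
\end{theorem}

For fixed $\eps$ the time is polynomial in $k$ and linear in $d$. To our
knowledge, no earlier deterministic algorithm with update time
$\poly(k,d,\log(n\Delta))$ achieves any constant factor. A factor below two
with such an update time would give a polynomial-time static algorithm
below two. The degree in $k$ grows with $1/\eps$, so the algorithm
of~\cite{dynamic} remains faster when factor $4+\eps$ is enough.

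The centers in Theorem~\ref{thm:main} are arbitrary points of $\R^d$.
Some applications need prototypes that are actual data.

\begin{theorem}[Centers among the active points]
\label{thm:input}
For every $0<\eps\le1/10$, a deterministic algorithm reports a
factor-$(1+\sqrt2+\eps)$ solution consisting of active points after each
update, in worst-case time
$(k/\eps)^{O(1/\eps^2)}\,d\log^5n\log(2\Delta)$. Its space is $O(n)$
times this bound.
\end{theorem}

The comparison is still with the unrestricted optimum, so the factor
also holds for the discrete problem. We do not know whether $2+\eps$ is
possible with active centers. Table~\ref{tab:results} lists the bounds.

\begin{table}[tbp]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
Algorithm & Factor & Adversary & Update time\\
\midrule
Bateni et al.~\cite{bateni} & $2+\eps$ & oblivious & $kd$, amortized\\
Bateni et al.~\cite{bateni} & superconstant & any (deterministic) & $kd$, amortized\\
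Banihashem et al.~\cite{dynamic} & $4+\eps$ & adaptive & $k^{2.5}d$, amortized\\
Theorem~\ref{thm:main} & $2+\eps$ & any (deterministic) & $k^{O(1/\eps)}d$, worst case\\
Theorem~\ref{thm:input}, active centers & $1+\sqrt2+\eps$ & any (deterministic) & $k^{O(1/\eps^2)}d$, worst case\\
\bottomrule
\end{tabular}
\caption{Fully dynamic $k$-center in $\R^d$ for fixed $\eps$. Factors
polylogarithmic in $n$ and $\Delta$ are omitted.}
\label{tab:results}
\end{table}

\paragraph{Limits without geometry.}
The oblivious algorithms use only distances between input points. We
show that the factor four cannot be improved in that model. Here $\OPT$
allows centers anywhere in the metric space.

\begin{theorem}[A barrier at factor four]
\label{thm:metric}
Let $k=2$. Consider a randomized algorithm that learns a finite metric
only by querying distances between inserted points, and that reports
inserted points as centers. In both uses the points may be active or
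deleted. Suppose that, against every adversary that sees only the
reported centers, with probability at least $2/3$ the reported radius is
below $4\cdot\OPT$ whenever $\OPT>0$. Then for some metric and some such
adversary, $O(n)$ updates cost $\Omega(n^{3/2})$ queries in expectation.
\end{theorem}

Unlike the lower bound of~\cite{bateni}, this one fixes the metric before
the execution and applies to randomized algorithms. We also show, in
Proposition~\ref{prop:density}, that the exponent $O(1/\eps)$ is optimal
for the kind of certificate that we use. That statement concerns our
method and is not a lower bound on update time.

\subsection{Related work}

\paragraph{Robust representatives.}
Banihashem et al.~\cite{dynamic} protect a diameter estimate against
deletions by storing a centerpoint. Hajiaghayi and
Monemizadeh~\cite{hm} take the centerpoint after adding a squared-norm
coordinate. This records a variance along with the center, and the variance
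identity then gives many distance witnesses for every query point. They
organize such certificates in a chain of cores and residuals. Our work
starts from their certificate and their chain. Their paper treats diameter and
farthest neighbors, and does not consider covering by several balls.

\paragraph{Other dynamic clustering results.}
Grilnberger and Skarlatos~\cite{gs} give worst-case guarantees for
$k$-center against an adaptive adversary in general metrics. The case
$k=1$ in high dimensions is studied in~\cite{meb}. Our rebuilding
schedule follows the method of Overmars and van Leeuwen~\cite{ovl}.

\paragraph{Dense caps, means, and derandomization.}
Passing to a dense cap and recentering is the regularization step of
Andoni and Razenshteyn~\cite{ar}. A related regularity approach to
diameter appears in~\cite{ajz}. Our count of $O(1/\eps)$ rounds mirrors
the analysis of B\u{a}doiu and Clarkson~\cite{bc}, and related
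dimension-free approximate convexity theorems appear in~\cite{abmt}.
Guessing the mean of an unknown set from small subsets of a sample is
due to~\cite{iki,kss}. Repeated halving is a standard deterministic
substitute for sampling~\cite{cm}, and its greedy form for kernels appears
in~\cite{kl}. Narayanan~\cite{narayanan} studies the deterministic search
for a dense ball. We include proofs of the versions that we need.

\section{Our approach and techniques}

Fix a guess for the optimal radius and scale it to one. We run the greedy
algorithm with a replacement for its chosen point, which we call a
\emph{guard}. Like a data point, a guard is known to be within distance
about one of an optimal center. Unlike a data point, it keeps this
property through many deletions.

\subsection{A center that survives every partition}

The certificate of~\cite{hm} is a pair $(o,V)$ such that, for every query
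$q$, a fraction $1/\poly(d)$ of the points satisfy
$\|p-q\|^2\ge V+\|q-o\|^2$. With $q$ the center of a ball that encloses
the data, this puts $q$ near $o$. The argument fails for $k$ balls,
because the witnesses against one ball may be covered by another. Indeed,
the centerpoint of two distant clusters can be far from both.

Among $k$ balls, one covers a $1/k$ fraction of any given set. We
therefore look for a core $A$ in which \emph{every} subset of relative
size $1/(2k)$ has mean near $o$ and variance near $V$. In the language
of~\cite{hm}, the lifted point $(o,\|o\|^2+V)$ is then close to the
lifted convex hull of each such subset. It is an approximate centerpoint
of the core whose depth is nearly one.

As long as half of the core is active, some optimal ball contains one of
these subsets. By the variance identity, its center is within about
$\sqrt{1-V}$ of $o$. A ball of radius $2+\eps$ around $o$ therefore
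contains a whole optimal ball, which is all that the greedy argument
requires. The core itself has radius $\sqrt V$, and
$\sqrt V+\sqrt{1-V}\le\sqrt2$. This gives the factor $1+\sqrt2$ when a
core point serves as the center.

\subsection{Finding the core without sampling}

Start with a ball of constant radius that holds a $1/\poly(k)$ fraction
of the data. If some large subset has its mean far from $o$, then many
points lie in a cap. We keep those points and move $o$ toward them, which
reduces $V$. The permitted error in the mean can be as large as
$V/4+\eps$, since variance pulls the optimal center toward $o$. With this
choice $O(1/\eps)$ rounds suffice.

Each round must find a cap in nearly linear time. We compute a short list
that matches the low-degree moments of the data, and hence approximates
all caps. The candidate directions are sums of a few entries from a
pairwise independent sample of this list. There are few enough samples
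that we can try them all.

\subsection{Rebuilding by age}

A guard computed from $m$ points survives $\Omega(\alpha m)$ deletions,
where $\alpha$ is the relative size of its core. We use one level for each
power of two. Level $\ell$ is recomputed every $2^\ell$ updates, and it
adds guards until only $O(2^\ell/\alpha)$ points are uncovered. It starts
from a slightly outdated result of level $\ell+1$. Thus its work is
proportional to its period and can be spread evenly over that period.

\section{Model and notation}
\label{sec:model}

The active set is initially empty. An insertion supplies $d$ coordinates
and returns an identifier, and a deletion supplies an active identifier.
A reinserted point receives a new identifier. We write $P_t$ for the
active set after $t$ updates, with $P_t=\varnothing$ for $t\le0$. We
assume $k<n$.

We use a real RAM with unit-cost arithmetic, square roots, comparisons,
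and word operations. Identifiers occupy one word. The ball $B(o,r)$ is
closed, and a \emph{unit ball} is a ball of radius one with any center.
Sections~\ref{sec:prelim}--\ref{sec:dynamic} work at a single scale, at
which the guessed radius is one.

\section{Geometric preliminaries}
\label{sec:prelim}

\paragraph{Means and caps.}
For a nonempty finite set $S$, let $\mu_S$ be its mean and let $\Var(S)$
be the average of $\|x-\mu_S\|^2$ over $x\in S$. The \emph{variance
identity} states that, for every $q\in\R^d$,
\begin{equation}\label{eq:var}
 \frac1{|S|}\sum_{x\in S}\|x-q\|^2=\Var(S)+\|\mu_S-q\|^2 .
\end{equation}
For a list $X$ of vectors and a unit vector $e$, let $\capf_X(e,\sigma)$
be the fraction of entries with $\ip xe\ge\sigma$. We use the following
fact twice. If numbers that are at most one have average at least $a>0$,
then at least an $a/2$ fraction of them are at least $a/2$.

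\paragraph{Guards.}
A subset $S\subseteq A$ is \emph{large} if $|S|\ge|A|/(2k)$. A
\emph{guard} for a finite set $Q$ is a triple $(o,A,U)$. It consists of a
center $o\in\R^d$, a nonempty \emph{core} $A\subseteq Q$, and a
\emph{range} $U$ that is either empty or a ball centered at $o$. We
require that
\begin{center}
every unit ball containing a large subset of $A$ is contained in $U$.
\end{center}
The \emph{density} of the guard is $|A|/|Q|$. For example,
$(x,\{x\},B(x,2))$ is a guard for any set containing $x$, and we call it a
\emph{point guard}. An empty range asserts that no unit ball contains a
large subset of the core.

\paragraph{Chains.}
A \emph{chain} is a sequence of guards in which each core is disjoint
from all earlier ranges. It is \emph{live} for $P$ if at least half of
each core belongs to $P$. Its \emph{residual} is the set of points of $P$
outside all its ranges.

\section{Variance certificates and chains of guards}

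This section gives the two geometric facts behind the approximation
factors. The first turns a variance certificate into a guard. The second
is the greedy argument for guards.

Let $V>0$ and $0<\gamma\le1/2$. We call $(o,V)$ a
\emph{$\gamma$-certificate} for a nonempty set $A$ if
\[
 (1-\gamma^2)V\le\|x-o\|^2\le V\ \text{ for all }x\in A,
 \qquad
 \|\mu_S-o\|\le\gamma\sqrt V\ \text{ for all large }S\subseteq A.
\]
When $(1-2\gamma^2)V\le1$, define
\[
 b(V,\gamma)=\sqrt{1-(1-2\gamma^2)V}+\gamma\sqrt V .
\]

\begin{lemma}[A certificate gives a guard]
\label{lem:cert}
Let $(o,V)$ be a $\gamma$-certificate for $A$. Put $U=\varnothing$ if
$(1-2\gamma^2)V>1$, and $U=B(o,1+b(V,\gamma))$ otherwise. Then $(o,A,U)$
is a guard.
\end{lemma}
\begin{proof}
Suppose $B(c,1)$ contains a large set $S\subseteq A$.
Equation~\eqref{eq:var} with $q=o$ gives
\[
 \Var(S)\ge(1-\gamma^2)V-\gamma^2V=(1-2\gamma^2)V.
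\]
With $q=c$ it gives $\Var(S)+\|\mu_S-c\|^2\le1$. Hence
$(1-2\gamma^2)V\le1$, and
\[
 \|c-o\|\le\|c-\mu_S\|+\|\mu_S-o\|\le b(V,\gamma).
\]
It follows that $B(c,1)\subseteq U$.
\end{proof}

\begin{lemma}[Live chains are short]
\label{lem:chain}
If $\OPT(P)\le1$, then a chain that is live for $P$ has at most $k$ guards.
\end{lemma}
\begin{proof}
Fix $k$ unit balls covering $P$, and let $(o_i,A_i,U_i)$ be the $i$th
guard. The balls cover at least half of $A_i$. One of them, say $B_i$,
therefore contains a large subset of $A_i$, and so $B_i\subseteq U_i$.
For $j>i$, the ball $B_j$ contains a point of $A_j$, which lies outside
$U_i$. Thus $B_j\ne B_i$.
\end{proof}

The covering balls in this proof are chosen after the updates. The lemma
therefore holds however the points were inserted and deleted.

\section{Deterministic search: dense balls and heavy caps}

We now construct guards of large density in nearly linear time. Both
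searches in the construction use one summarization lemma.

\subsection{Summaries by halving}

\begin{lemma}[Halving]
\label{lem:halve}
Let $X$ be a list whose length $M$ is a power of two, and let $\phi$ map
its entries into the unit ball of a Hilbert space. For $0<\xi<1$, let $s$
be the least power of two with $s\ge\xi^{-2}\log_2^2(2M)$. Using $O(Ms)$
evaluations of $\ip{\phi(x)}{\phi(y)}$ and $O(Ms)$ other operations, one
can find a list $Y$ of $s$ entries of $X$ such that the averages of $\phi$
over $X$ and over $Y$ differ by at most $\xi$ in norm.
\end{lemma}
\begin{proof}
If $M\le s$, repeat the list $s/M$ times. Otherwise split it into blocks
of $2s$ entries, and pair the entries in each block. Process the pairs of
a block in order, keeping one entry $x$ and dropping the other entry $y$.
Choose the roles so that $\phi(x)-\phi(y)$ has nonpositive inner product
with the sum of the earlier differences in the block. This takes $O(s)$
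evaluations per pair.

The sum of all $s$ differences has squared norm at most $4s$. Dividing
this sum by $2s$ gives the change in the average of the block, which thus
has norm at most $1/\sqrt s$. The same bound holds for the average of the
whole list. Repeat until $s$ entries remain. There are at most $\log_2M$
rounds, so the total error is at most $\xi$. The lengths decrease
geometrically, which gives the bound on the work.
\end{proof}

\begin{lemma}[Finding a dense ball]
\label{lem:ball}
Given a set $Q$ of $m\ge1$ points, in time $(2k)^{O(1)}md\log^2(2m)$ one
can either find a point $o$ with $|Q\cap B(o,6)|\ge m/(13k)^3$, or
conclude that no unit ball contains a large subset of $Q$.
\end{lemma}
\begin{proof}
Form a list $X$ of length $M\in[m,2m)$, a power of two, that contains
each point of $Q$ once or twice. Put
\[
 N=\lceil\log_5(64k^2)\rceil,\qquad
 K(x,y)=\bigl(1+\|x-y\|^2/4\bigr)^{-N},\qquad
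 \eta=(4k)^{-2}2^{-N}.
\]
Since $(1+u)^{-N}=\frac1{(N-1)!}\int_0^\infty t^{N-1}e^{-t}e^{-tu}\,dt$,
the kernel $K$ is a mixture of Gaussian kernels. Hence
$K(x,y)=\ip{\phi(x)}{\phi(y)}$ for unit vectors $\phi(x)$. Apply
Lemma~\ref{lem:halve} with $\xi=\eta/2$, and count $Q\cap B(y,6)$ for
every $y\in Y$.

Suppose a unit ball contains a large subset of $Q$. It contains at least
$M/(4k)$ entries of $X$, and $K\ge2^{-N}$ on pairs of these entries. Let
$f_X$ and $f_Y$ be the two averages of $\phi$. Then
$\eta\le\|f_X\|^2\le1$, and so $\ip{f_X}{f_Y}\ge\eta/2$. Thus for some
$y\in Y$ the average of $K(x,y)$ over $x\in X$ is at least $\eta/2$.

Entries outside $B(y,6)$ have $K(x,y)\le10^{-N}\le\eta/4$. At least
$\eta M/4$ entries therefore lie in $B(y,6)$, and these include at least
$\eta m/8$ distinct points. Finally, $2^N\le16k$ gives
$\eta/8\ge1/(2048k^3)\ge(13k)^{-3}$.
\end{proof}

\begin{lemma}[A summary for all caps]
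\label{lem:caps}
Let $X$ be a list of $M$ vectors of norm at most one, with $M$ a power of
two, and let $0<\tau,\delta\le1/2$. In time $O(Msd)\cdot\poly(1/\tau,\log(1/\delta))$
one can find a list $Y$ of $s$ entries of $X$, where
$\delta^{-2}\le s\le\delta^{-O(1/\tau^2)}\log^2(2M)$, such that for every
unit vector $e$ and every real $\sigma$,
\[
 \capf_Y(e,\sigma)\ge\capf_X(e,\sigma+\tau)-\delta,\qquad
 \capf_X(e,\sigma)\ge\capf_Y(e,\sigma+\tau)-\delta .
\]
\end{lemma}
\begin{proof}
Let $N=\lceil8\tau^{-2}\ln(3/\delta)\rceil$ and
$\phi(x)=(N+1)^{-1/2}(1,x,x^{\otimes2},\ldots,x^{\otimes N})$. Then
$\|\phi(x)\|\le1$, and $\ip{\phi(x)}{\phi(y)}$ can be computed from
$\ip xy$ in $O(N)$ operations. Apply Lemma~\ref{lem:halve} with
$\xi=\delta/(3\cdot2^N\sqrt{N+1})$.

For $t\in[-1,1]$, let $g(t)$ be the probability that $N$ independent signs,
each of mean $t$, have average at least $\sigma+\tau/2$. Hoeffding's
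inequality gives
\[
 \mathbf1[t\ge\sigma+\tau]-\delta/3\le g(t)\le\mathbf1[t\ge\sigma]+\delta/3 .
\]
The function $g$ is a sum of at most $2^N$ terms of the form
$\bigl(\frac{1+t}2\bigr)^j\bigl(\frac{1-t}2\bigr)^{N-j}$. It is thus a
polynomial of degree at most $N$ whose coefficients have absolute sum at
most $2^N$. Consequently $g(\ip xe)=\ip w{\phi(x)}$ for a vector $w$ with
$\|w\|\le2^N\sqrt{N+1}$. The averages of $g(\ip xe)$ over $X$ and $Y$
differ by at most $\|w\|\xi\le\delta/3$, and both inequalities follow.
\end{proof}

\subsection{Finding a heavy cap}

Testing only the directions of single data points would lose a square in
the correlation. The next lemma avoids that loss by summing several
points.

\begin{lemma}[A cap or a bound on all means]
\label{lem:dir}
Let $A$ be a set of $m\ge1$ vectors of norm at most one, and let
$0<\gamma\le1/2$. In time $(k/\gamma)^{O(1/\gamma^2)}md\log^4(2m)$ one
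can either find a unit vector $e$ with
$\capf_A(e,\gamma/32)\ge\gamma^2/(512k)$, or conclude that
$\|\mu_S\|\le\gamma$ for every large $S\subseteq A$.
\end{lemma}
\begin{proof}
Put $\lambda=\gamma/(16k)$, $\tau=\gamma/32$, and
$\delta=\gamma\lambda/32=\gamma^2/(512k)$. Pad $A$ with zero vectors to a
list $X$ whose length is a power of two below $2m$. Compute the list
$Y=(y_0,\ldots,y_{s-1})$ of Lemma~\ref{lem:caps}. Choose a prime
$z\in[s,2s]$, and set $y_j=0$ for $s\le j<z$. Let
$h=\lceil512/(\gamma^2\lambda)\rceil$, and note that
$h\le\delta^{-2}\le z$.

For every pair $(a,a')\in\mathbb Z_z^2$, form the positions
$I_i=(a+a'i)\bmod z$ for $1\le i\le h$. For every set
$J\subseteq\{1,\ldots,h\}$ with $|J|\le2050/\gamma^2$, normalize the
vector $\sum_{i\in J}y_{I_i}$ if it is nonzero, and count its cap in $A$
exactly. There are $z^2(h+1)^{O(1/\gamma^2)}$ candidates, which gives the
time bound. It remains to show that some candidate succeeds if a large set
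$S$ has $\|\mu_S\|>\gamma$.

\paragraph{From the data to the summary.}
Let $e_0=\mu_S/\|\mu_S\|$. At least a $\gamma/2$ fraction of $S$ has
$\ip x{e_0}\ge\gamma/2$. Since $|S|\ge|X|/(4k)$, we have
$\capf_X(e_0,\gamma/2)\ge2\lambda$, and hence
$\capf_Y(e_0,\gamma/4)\ge\lambda$. Choose a set $F$ of exactly
$\lceil\lambda s\rceil$ positions $j$ with $\ip{y_j}{e_0}\ge\gamma/4$.
The mean $\mu$ of these entries satisfies $\|\mu\|\ge\gamma/4$. The
fraction $\lambda'=|F|/z$ lies in $[\lambda/2,2\lambda]$.

\paragraph{A candidate close to the mean.}
If $(a,a')$ is uniform, the positions $I_i$ are uniform and pairwise
independent. Let $J=\{i:I_i\in F\}$ and
$v=(\lambda'h)^{-1}\sum_{i\in J}y_{I_i}$. Then $\E v=\mu$, and
\[
 \E\|v-\mu\|^2\le\frac1{\lambda'h}\le\frac{\gamma^2}{256},\qquad
 \E|J|=\lambda'h\le\frac{1025}{\gamma^2}.
\]
By Markov's inequality, $\|v-\mu\|>\gamma/8$ has probability at most
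$1/4$, and $|J|>2050/\gamma^2$ has probability at most $1/2$. Some pair
$(a,a')$ avoids both events. For that pair, $e=v/\|v\|$ is a candidate.
Since $\|v-\mu\|\le\|\mu\|/2$, we have
$\ip\mu e\ge(\sqrt3/2)\|\mu\|\ge\gamma/8$.

\paragraph{From the summary back to the data.}
At least a $\gamma/16$ fraction of the positions in $F$ have
$\ip{y_j}e\ge\gamma/16$. Thus
$\capf_Y(e,\gamma/16)\ge\gamma\lambda/16=2\delta$, and
Lemma~\ref{lem:caps} gives $\capf_X(e,\gamma/32)\ge\delta$. The padding
vectors lie outside this cap, so $\capf_A(e,\gamma/32)\ge\delta$.
\end{proof}

\subsection{Constructing a guard}

Algorithm~\ref{alg:guard} has two parameters: a floor $V_0\in(0,1)$ and a
tolerance $\gamma(V)\in[\gamma_0,1/2]$, where $\gamma_0>0$. Let $T$ be the
number of steps $V\leftarrow(1-\gamma(V)^2/1024)V$ needed to go from $36$
to a value at most $V_0$. Section~\ref{sec:params} fixes these parameters.

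\begin{algorithm}[tbp]
\caption{Constructing a guard for a nonempty set $Q$}
\label{alg:guard}
\begin{enumerate}[label=\arabic*.,leftmargin=2em]
\item Apply Lemma~\ref{lem:ball}. If it finds no ball, return
$(o,Q,\varnothing)$ for any $o\in Q$. Otherwise take its point $o$, and
set $A=Q\cap B(o,6)$ and $V=36$.
\item While $V>V_0$, put $\gamma=\gamma(V)$ and do the following.
\begin{enumerate}[label=(\alph*)]
\item Let $A^-=\{x\in A:\|x-o\|^2\le(1-\gamma^2)V\}$.
If $|A^-|\ge|A|/2$, set $A\leftarrow A^-$ and go to~(d).
\item Set $A\leftarrow A\setminus A^-$. Apply Lemma~\ref{lem:dir} to the
vectors $(x-o)/\sqrt V$ for $x\in A$. If it finds no direction, return the
guard of Lemma~\ref{lem:cert}.
\item For the direction $e$ found and $\ell=\gamma\sqrt V/32$, set
$A\leftarrow\{x\in A:\ip{x-o}e\ge\ell\}$ and then $o\leftarrow o+\ell e$.
\item Set $V\leftarrow(1-\gamma^2/1024)V$.
\end{enumerate}
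\item Return $(o,A,B(o,2+\sqrt V))$.
\end{enumerate}
\end{algorithm}

\begin{proposition}[Dense guards]
\label{prop:guard}
On a set of $m$ points, Algorithm~\ref{alg:guard} runs in time
$T(k/\gamma_0)^{O(1/\gamma_0^2)}md\log^4(2m)$. It returns a guard of
density at least
\[
 \alpha=(13k)^{-3}\Bigl(\frac{\gamma_0^2}{1024k}\Bigr)^{T}.
\]
If the range is nonempty, then $A\subseteq B(o,\sqrt V)$, and the range
has radius either $1+b(V,\gamma(V))$, or $2+\sqrt V$ with $V\le V_0$.
\end{proposition}
\begin{proof}
We check that $A\subseteq B(o,\sqrt V)$ at the start of every round. This
holds initially, and it is clearly preserved when step~(a) succeeds. A
point kept in step~(c) satisfies
\[
 \|x-o-\ell e\|^2\le V-2\ell^2+\ell^2=(1-\gamma^2/1024)V,
\]
so the invariant is preserved in that case too.

A triple returned in step~1 is a guard by Lemma~\ref{lem:ball}. If the
algorithm returns in step~(b), then $(o,V)$ is a $\gamma$-certificate for
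$A$, and Lemma~\ref{lem:cert} applies. In step~3, every unit ball that
meets $A$ is contained in $B(o,2+\sqrt V)$. There are at most $T$ rounds,
and each keeps at least a fraction $\gamma_0^2/(1024k)$ of $A$. The time
bound follows from Lemmas~\ref{lem:ball} and~\ref{lem:dir}.
\end{proof}

\section{From guards to fully dynamic \texorpdfstring{$k$}{k}-center}
\label{sec:dynamic}

The schedule uses only the density and the construction time of a guard.

\begin{lemma}[Maintaining a live chain]
\label{lem:dynamic}
Suppose a guard of density at least $\alpha\le1/k$ can be computed for any
$m\le n$ points in time $mW$, where $W\ge d+\log n$. Then a deterministic
algorithm with worst-case update time $O(k\alpha^{-1}W\log n)$ produces,
after each update $t$, a chain that is live for $P_t$. The chain either
has $k+1$ guards, or has at most $k$ guards and an empty residual. Each
guard is a computed guard or a point guard, and is reported by its center,
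its range, and an active point of its core. The space is $O(n)$ times the
update time.
\end{lemma}
\begin{proof}
Put $H=\lceil6/\alpha\rceil$ and $L=\lceil\log_2n\rceil$. We describe the
stored objects and their construction, and then bound the age of a guard
and the work.

\paragraph{Snapshots.}
For $0\le\ell\le L$ and each multiple $t$ of $2^\ell$, the
\emph{snapshot} $(\ell,t)$ holds a chain of at most $k+1$ guards. For each
guard it stores the center, the range, and a \emph{reserve} of
$3\cdot2^\ell$ core points that belong to $P_t$. Full cores are not
stored. If the chain has at most $k$ guards, the snapshot also lists its
residual in $P_t$, which has at most $H2^\ell$ points.

Snapshots with $t\le0$ are empty. Any other snapshot $(\ell,t)$ is built
during updates $t+1,\ldots,t+2^\ell$ and is never modified afterward. We
keep a log of the last $4\cdot2^L$ updates.

\paragraph{Building a snapshot.}
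The top snapshot $(L,t)$ has no guards and lists all of $P_t$. It is
obtained from $(L,t-2^L)$ and the log. For $\ell<L$, the \emph{parent} of
$(\ell,t)$ is $(\ell+1,t')$, where
\[
 t'=2^{\ell+1}\bigl(\lfloor t/2^{\ell+1}\rfloor-1\bigr).
\]
Then $2^{\ell+1}\le t-t'\le3\cdot2^\ell$, so the parent is complete by
time $t$.

Copy the parent's guards. From each reserve remove the points deleted in
$(t',t]$. At least $3\cdot2^{\ell+1}-3\cdot2^\ell=3\cdot2^\ell$ points
remain, and we keep that many. If there are $k+1$ guards, we are done.

Otherwise replay the updates in $(t',t]$ on the parent's residual,
testing each inserted point against the ranges. This gives the residual
$Q$ in $P_t$, with $|Q|\le(2H+3)2^\ell$. While $|Q|>H2^\ell$ and there are
at most $k$ guards, compute a guard for $Q$, append it, and remove its
range from $Q$. The new core avoids all earlier ranges, so the sequence
remains a chain. The core has at least $\alpha H2^\ell\ge6\cdot2^\ell$
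points, from which we take the reserve.

\paragraph{Answering.}
Snapshot $(0,t-1)$ is complete by the end of update $t$. Take a copy of it
and apply update $t$ to its reserves and residual. Each reserve still
contains an active point. While the residual is nonempty and there are at
most $k$ guards, append the point guard of a residual point and remove its
range from the residual. Report the resulting chain.

\paragraph{The chain is live.}
Point guards are created from $P_t$ itself. Any other reported guard was
created in some snapshot $(\ell,t_0)$, and was passed down through levels
$\ell-1,\ldots,0$. Therefore
\[
 t-t_0\le1+\sum_{i<\ell}3\cdot2^i<3\cdot2^\ell .
\]
Its core consists of at least $6\cdot2^\ell$ points of $P_{t_0}$, and
fewer than half of them have been deleted.

\paragraph{Work and space.}
Snapshot $(\ell,t)$ needs at most $k+1$ guard computations, each on
$O(H2^\ell)$ points. Sorting identifiers, replaying the log, and testing
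ranges fit within the same bound $O(kH2^\ell W)$. Spread over $2^\ell$
updates, this is $O(kHW)$ per update. The answer costs no more. There is
one unfinished snapshot per level, which gives the update time.

A snapshot $(\ell,t)$ is not read after time $t+2^{\ell+1}$. Hence each
level needs only a constant number of buffers, reused cyclically. Each
buffer is bounded by the work of one construction, and
$\sum_\ell2^\ell=O(n)$.
\end{proof}

\section{Limits on metric algorithms and on guard density}

We first prove that distances alone do not allow a factor below four. We
then show that guards cannot be much denser than ours.

\subsection{The barrier at factor four}

The instance consists of two hidden clusters. Two centers from the same
cluster leave some point at distance four. Learning the cluster of a new
center takes about $\sqrt n$ queries, and deleted centers soon become
useless.

\begin{proof}[Proof of Theorem~\ref{thm:metric}]
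Let $n$ be a large multiple of eight, and put $\theta=10/\sqrt n$.

\paragraph{The metric.}
Let $X_0$ have $n$ points. For $1\le i\le n/8$ and every subset
$D\subseteq X_0\cup\cdots\cup X_{i-1}$, put four new points in $X_i$, and
say that they \emph{exclude} the points of $D$. Give each point an
independent uniform color from $\{0,1\}$. \emph{Mark} each pair
independently with probability $\theta$. A pair is \emph{far} if one of
its points excludes the other, or if it is marked and its colors differ.
Far pairs have distance four, and all other pairs have distance two.

For each nonempty set $I$ without a far pair, add an auxiliary point at
distance one from the points of $I$ and three from the other points.
Distinct auxiliary points have distance two. The triangle inequality
holds, since no auxiliary point is at distance one from both ends of a far
pair. Auxiliary points are never inserted.

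\paragraph{The adversary.}
Insert $X_0$, and then play $n/8$ rounds. In round $i$, read the reported
centers, adding active points if needed so that there are two distinct
ones. Delete those that are active. Then insert the four points of $X_i$
that exclude exactly the points deleted so far. There are fewer than $2n$
updates. No active point excludes another, so neither color class of the
active set contains a far pair. Thus $\OPT\le1$ throughout, and a round
\emph{fails} if some active point is far from both centers.

\paragraph{What the queries reveal.}
Suppose the expected number of queries, over the metric and the
algorithm's coins, is at most $10^{-5}n^{3/2}$. Call a point
\emph{exposed} if it belongs to a marked pair that is queried. A pair
queried for the first time is marked with probability $\theta$,
independently of the past. The expected number of exposed points is
therefore at most $2\cdot10^{-4}n$. With probability at least $0.98$,
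there are at most $10^{-3}n^{3/2}$ queries and at most $n/50$ exposed
points.

Condition on the coins, the marks of all queried pairs, and the colors of
all exposed points. These determine the whole execution, and we assume
that it obeys the two bounds just stated. The remaining colors and marks
are independent and have their original distributions.

Call a point \emph{busy} if it occurs in more than $\sqrt n/10$ queries,
and \emph{heavy} if it occurs in more than $n/8$. At most $n/50$ points
are busy, and at most $0.016\sqrt n$ are heavy.

\paragraph{Choosing a round.}
A round in which both centers are deleted points fails, because of the
points inserted in the previous round. So assume that each round has an
active center $q$, and let $g$ be the other center. A point plays the role
of $q$ at most once.

Put $R=\lceil\sqrt n\rceil$. Discard the rounds in which $q$ is exposed or
busy; there are at most $n/25$. Also discard the rounds in which $g$ is
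heavy and is either active or was deleted in one of the previous $R$
rounds; there are at most $0.016\sqrt n(R+1)\le n/25$. Since $2n/25<n/8$,
some round remains. We show that it fails with conditional probability at
least $0.49$.

\paragraph{Case 1: $g$ is not heavy.}
At least $n-n/4-n/50-\sqrt n/10-n/8-2\ge n/2$ points of $X_0$ are active,
unexposed, different from $q$ and $g$, and never queried with either. With
probability $1/2$, the point $q$ has the color of $g$. In that event each
of these points is far from both centers with probability at least
$\theta^2/2$, independently. The round fails with probability at least
$(1-e^{-25})/2$.

\paragraph{Case 2: $g$ is heavy.}
Then $g$ was deleted more than $R$ rounds ago. Each round since has
inserted four points that exclude $g$ and has deleted at most two points.
So at least $2R+1$ active points are far from $g$. At least $1.8\sqrt n$
of them are different from $q$ and never queried with it. Reveal their
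colors; at least $0.9\sqrt n$ share a color. With probability $1/2$, the
point $q$ has the other color. One of these points then forms a marked
pair with $q$ with probability at least $1-e^{-9}$, and the round fails.

\smallskip
The algorithm thus errs with probability at least $0.98\cdot0.49>1/3$.
Hence a correct algorithm makes more than $10^{-5}n^{3/2}$ queries in
expectation over the random metric, and so also on some fixed metric.
\end{proof}

\subsection{Guards cannot be much denser}

\begin{proposition}[The exponent $1/\eps$ is necessary for guards]
\label{prop:density}
For all sufficiently small $\eps>0$ and all $k\ge\eps^{-3}$, there is a
Euclidean point set $Q$ for which every guard with range inside
$B(o,2+\eps)$ has density at most $k^{-\Omega(1/\eps)}$.
\end{proposition}
\begin{proof}
Let $u$ be a unit vector and let $v$ be uniform on the unit sphere of
$\R^d$, with $d\ge16$. For $0\le\sigma\le1/2$, integrating the density of
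$\ip uv$ over $[\sigma,\sigma+d^{-1/2}]$ gives
$\Pr[\ip uv\ge\sigma]\ge c_0e^{-C_0\sigma^2d}$, for absolute constants
$c_0>0$ and $C_0\ge1$. Take $d=\lfloor\ln k/(324C_0\eps)\rfloor$. For
$\sigma=9\sqrt\eps$ this probability is at least
$c_0k^{-1/4}\ge k^{-1/2}$.

By a volume argument, $B(0,6\sqrt\eps)$ contains a set $Q$ of $2^d$ points
with pairwise distances at least $3\sqrt\eps$. We claim that, for every
$o\in\R^d$, all but one point of $Q$ can be covered by $k$ unit balls
whose centers are farther than $1+\eps$ from $o$.

If $\|o\|>7\sqrt\eps$, the single ball centered at
$-(1-6\sqrt\eps)\,o/\|o\|$ suffices. Otherwise all but at most one point
$x\in Q$ have $\rho=\|x-o\|\in[\sqrt\eps,13\sqrt\eps]$. For such a point
put $u=(x-o)/\rho$. The unit ball centered at $o+(1+2\eps)v$ contains $x$
whenever $\ip uv\ge9\sqrt\eps$, because
\[
 \frac{\rho^2+(1+2\eps)^2-1}{2(1+2\eps)\rho}
 \le\frac\rho2+\frac{5\eps}{2\rho}\le9\sqrt\eps .
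\]
With $k$ independent choices of $v$, the expected number of such points
left uncovered is at most $2^de^{-\sqrt k}$. This is below one, since
$d\le k^{1/3}\ln k<\sqrt k$. The claim follows.

If a guard centered at $o$ had $|A|\ge2$, one of these balls would contain
at least $(|A|-1)/k\ge|A|/(2k)$ core points. That ball is not contained in
$B(o,2+\eps)$, a contradiction. So the density is at most $2^{-d}$.
\end{proof}

\section{Parameter choices and final resource bounds}
\label{sec:params}

It remains to choose the floor and the tolerance in
Algorithm~\ref{alg:guard}, and to search over the radius. Throughout,
$0<\eps\le1/10$.

\begin{lemma}[Two choices of parameters]
\label{lem:params}
Guards for $m$ points can be computed deterministically with either of the
following guarantees.
\begin{enumerate}[label=(\alph*)]
\item The range lies in $B(o,2+\eps)$, the density is at least
$(k/\eps)^{-O(1/\eps)}$, and the time is
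$(k/\eps)^{O(1/\eps)}md\log^4(2m)$.
\item The range lies in $B(p,1+\sqrt2+2\eps)$ for every core point $p$,
the density is at least $(k/\eps)^{-O(1/\eps^2)}$, and the time is
$(k/\eps)^{O(1/\eps^2)}md\log^4(2m)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both parts apply Proposition~\ref{prop:guard}. An empty range satisfies
the containments trivially.

(a) Take $V_0=\eps^2$ and
\[
 \gamma(V)=\min\Bigl\{\frac12,\ \frac{V/4+\eps}{\sqrt V}\Bigr\}.
\]
Since $V/4+\eps\ge\sqrt{\eps V}$, we may take $\gamma_0=\sqrt\eps$. A
range returned at the floor has radius at most $2+\eps$. For any other
nonempty range, $1-2\gamma^2\ge1/2$ gives
\[
 b(V,\gamma)\le\sqrt{1-V/2}+V/4+\eps\le1+\eps .
\]
To bound $T$, consider the rounds with $V\in(w/2,w]$. In these rounds
$\gamma^2\ge\min\{1/4,(w/8+\eps)^2/w\}$, so there are
$O(1+\min\{1/w,\,w/\eps^2\})$ of them. Summing over the dyadic values of
$w$ between $\eps^2$ and $64$ gives $T=O(1/\eps)$.

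(b) Take $V_0=1/25$ and $\gamma(V)=\eps$, so that $T=O(1/\eps^2)$. Every
core point is within $\sqrt V$ of $o$. A range returned at the floor thus
lies within distance $2+2\sqrt V\le2.4<1+\sqrt2$ of it. For any other
nonempty range, put $a=1-2\eps^2$. The Cauchy--Schwarz inequality gives
\[
 \sqrt V+b(V,\eps)=\frac{1+\eps}{\sqrt a}\sqrt{aV}+\sqrt{1-aV}
 \le\sqrt{1+\frac{(1+\eps)^2}{a}}\le\sqrt{2+4\eps}\le\sqrt2+2\eps .
\]
The range has radius $1+b(V,\eps)$, which proves the containment.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:input}]
Keep the active points in a search tree, and report them all when
$|P_t|\le k$. Otherwise $1/2\le\OPT(P_t)\le\Delta$.

Let $r_i=(1+\eps)^i/2$ for $i=0,1,\ldots$, up to the first value that is at
least $\Delta$. For each $i$, run the algorithm of Lemma~\ref{lem:dynamic}
on the points scaled by $1/r_i$. Use the guards of
Lemma~\ref{lem:params}(a) for Theorem~\ref{thm:main}, and those of
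Lemma~\ref{lem:params}(b) for Theorem~\ref{thm:input}. Point guards satisfy
both containments as well.

After an update, let $i$ be the least index whose chain has at most $k$
guards. By Lemma~\ref{lem:chain}, every index with $r_i\ge\OPT(P_t)$ has
this property. Hence $i$ exists and $r_i\le(1+\eps)\OPT(P_t)$. The ranges
of this chain cover the scaled active set.

For Theorem~\ref{thm:main}, report the centers of its guards in the
original scale. They cover $P_t$ with radius at most
$(2+\eps)(1+\eps)\OPT(P_t)$. For Theorem~\ref{thm:input}, report one
active point from each core. These cover $P_t$ with radius at most
$(1+\sqrt2+2\eps)(1+\eps)\OPT(P_t)$. Replacing $\eps$ by $\eps/5$ gives
the stated factors.

There are $O(\eps^{-1}\log(2\Delta))$ scales, each with update time
$O(k\alpha^{-1}W\log n)$. The values of $\alpha$ and $W$ from
Lemma~\ref{lem:params} give the time bounds, and
Lemma~\ref{lem:dynamic} gives the space bounds.
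\end{proof}

\section*{AI Use Statement}
This paper was written by an AI system (Claude). Its proofs have not been
formally verified.

\end{document}
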